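\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CCC}{\mathcal C}
\newcommand{\MMM}{\mathcal M}
\newcommand{\OOO}{\mathcal O}
\newcommand{\RRR}{\mathcal R}
\newcommand{\OG}{\mathrm O}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\intf}[1]{\langle #1\rangle}

\begin{document}
\title{An extremal $2$-modular lattice of rank $60$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
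We prove that there exists an even $2$-modular lattice of rank $60$ with minimum $8$. It is obtained by gluing three copies of a quaternionic lattice of rank $20$. The proof needs no machine computation.
\end{abstract}
\maketitle

\section{Introduction}
By a \emph{lattice} we mean a finitely generated free abelian group $L$ with a positive-definite integral symmetric bilinear form $\intf{\ ,\ }$. We put $v^2:=\intf{v,v}$, and call $L$ \emph{even} if all the numbers $v^2$ are even. We write $L^\vee$ for the dual lattice, $\OG(L)$ for the isometry group, and $\min(L)$ for the least value of $v^2$ on $L\setminus\{0\}$.

A lattice $L$ is \emph{$2$-modular} if $L^\vee$ becomes isometric to $L$ when its form is multiplied by $2$. Quebbemann~\cite{Que95} showed that the rank $n$ of an even $2$-modular lattice $L$ is a multiple of $4$, and that
\begin{equation}\label{eq:bound}
\min(L)\le 2+2\left\lfloor \frac{n}{16}\right\rfloor .
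\end{equation}
\begin{definition}
An even $2$-modular lattice is \emph{extremal} if it attains the bound~\eqref{eq:bound}.
\end{definition}
The root lattice $D_4$, the Barnes--Wall lattice of rank $16$ and the Quebbemann lattices of rank $32$ are extremal. A basic problem on modular lattices is to decide for which ranks an extremal lattice exists. We refer to Scharlau and Schulze-Pillot~\cite{SSP} for a survey, and to the catalogue~\cite{NS} for examples.

In this paper, we solve this problem for rank $60$, where, to our knowledge, no example was known.
\begin{theorem}\label{thm:main}
There exists an even $2$-modular lattice $L$ of rank $60$ with $\min(L)=8$. It can be chosen so that $\OG(L)$ contains $\Z/11\Z\times Q_8$, where $Q_8$ is the quaternion group of order $8$.
\end{theorem}
\begin{corollary}\label{cor:kissing}
The largest minimum of an even $2$-modular lattice of rank $60$ is $8$. A lattice attaining it has $867240$ minimal vectors.
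\end{corollary}
More precisely, we define $32$ even $2$-modular lattices $L_\lambda$, indexed by $\lambda\in\F_{32}$, and prove that at least four of them are extremal. The parameters fall into eight classes of four elements. A symmetry of order $33$ reduces the possible sources of vectors with $v^2=6$ to at most seven orbits, and each orbit rules out at most one class.

Extremal modular lattices were found among cyclotomic ideal lattices by Batut, Quebbemann and Scharlau~\cite{BQS}, and among Hermitian tensor products by Bachoc and Nebe~\cite{BN}. The work closest to ours is that of Bachoc~\cite{Bac97}, who constructed extremal $2$-modular lattices of rank up to $48$ from codes over quotients of the Hurwitz order.

Gluing three copies of one lattice is the lattice form of Turyn's construction of the Golay code. It was applied to $E_8$ by Tits~\cite{Tits} and by Lepowsky and Meurman~\cite{LM}, and to the Leech lattice by Griess~\cite{Gri} and Nebe~\cite{Neb}. Starting from minimum $4$, this construction guarantees only minimum $6$. In~\cite{Neb}, the vectors with $v^2=6$ were excluded for a particular gluing with the help of a computer. We exclude them by varying the gluing. Our building block is not new: it is the root lattice of the quaternionic reflection group $W(U)$ of Cohen~\cite{Coh} (see also~\cite{Bac95}). We do not use this identification.

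The plan of the paper is as follows. Section~\ref{sec:pre} collects facts on $2$-modular lattices and on the Hurwitz order. In Section~\ref{sec:20}, we construct the building block $\Lambda$ and study its minimal vectors modulo $2$. In Section~\ref{sec:60}, we define the lattices $L_\lambda$ and show that they are $2$-modular. In Section~\ref{sec:short}, we examine their short vectors and prove Theorem~\ref{thm:main} and Corollary~\ref{cor:kissing}.

\medskip
{\bf Conventions.}
Modules over the Hurwitz order are right modules. Hermitian forms are conjugate-linear in the first variable.

\section{Preliminaries}\label{sec:pre}
\subsection{Theta series and designs}
We use two known results. We put
\begin{align*}
\theta&:=\sum_{v\in D_4}q^{v^2/2}=1+24q+24q^2+96q^3+24q^4+\cdots,\\
\Delta&:=q\prod_{m\ge 1}(1-q^m)^8(1-q^{2m})^8=q-8q^2+12q^3+64q^4+\cdots .
\end{align*}
\begin{theorem}[Quebbemann~\cite{Que95}]\label{thm:theta}
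The theta series $\sum_{v\in L}q^{v^2/2}$ of an even $2$-modular lattice $L$ of rank $n$ is a linear combination of the series $\theta^a\Delta^b$ with $a,b\ge0$ and $4a+16b=n$.
\end{theorem}
\begin{theorem}[Bachoc and Venkov~\cite{BV}]\label{thm:design}
The minimal vectors of an extremal even $2$-modular lattice of rank $n\equiv 4 \bmod 16$ form a spherical $5$-design. That is, every polynomial of degree at most $5$ has the same mean value on these vectors as on the sphere containing them.
\end{theorem}

\subsection{The Hurwitz order}\label{subsec:Hurwitz}
For a quaternion $a$, we put $\tr(a):=a+\bar a$ and $N(a):=a\bar a$. Let $\MMM$ be the Hurwitz order, which is spanned over $\Z$ by $i,j,k$ and $(1+i+j+k)/2$. We put $\pi:=1+i$. The following facts are standard.
\begin{itemize}
\item The elements of $\MMM$ of even norm form the two-sided ideal $\pi\MMM=\MMM\pi$. Its square is $2\MMM$, and $\MMM/\pi\MMM\cong\F_4$.
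\item The dual of $\MMM$ with respect to $\tr(\bar a b)$ is $\MMM\pi^{-1}$. In particular, we have $\tr(\MMM\pi^{-1})\subset\Z$ and $\tr(\pi\MMM)\subset 2\Z$.
\item The unit group $\MMM^\times$ has order $24$. It maps onto $\F_4^\times$ with kernel $Q_8=\{\pm1,\pm i,\pm j,\pm k\}$.
\end{itemize}
The element $\alpha:=(1+3i+j+k)/2$ of $\MMM$ satisfies $\alpha^2-\alpha+3=0$. Hence $\OOO:=\Z[\alpha]$ is the ring of integers of $\Q(\sqrt{-11})$. From now on, $\F_4$ denotes the subfield $\OOO/2\OOO$ of $\MMM/2\MMM$. The conjugation acts on it by $\bar a=a^2$. Let $u$ be the class of $\pi$ in $\MMM/2\MMM$. Then
\begin{equation}\label{eq:Mmod2}
\MMM/2\MMM=\F_4\oplus\F_4u,\qquad u^2=0,\qquad \bar u=u,\qquad ua=\bar a u\quad(a\in\F_4).
\end{equation}
The last two relations hold because $\tr(\pi\MMM)\subset2\Z$, so that the conjugation fixes every element of $\pi\MMM/2\MMM$.

\section{A quaternionic lattice $\Lambda$ of rank $20$}\label{sec:20}
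\subsection{Definition}
Let $\zeta$ be a primitive $11$th root of unity. We put $K:=\Q(\zeta)$ and $P:=\Z[\zeta]$, and identify $K_0:=\Q(\alpha)$ with the quadratic subfield of $K$. Since $\OOO$ is a principal ideal domain, $P$ is a free $\OOO$-module of rank $5$.

The extension $K/K_0$ is totally and tamely ramified above $11$, and unramified elsewhere. Its inverse different is therefore $(1-\zeta)^{-4}P$, which is generated by the totally positive element
$$
\delta:=(2-\zeta-\zeta^{-1})^{-2}.
$$
Hence $h_0(x,y):=\Tr_{K/K_0}(\delta\bar x y)$ is a positive-definite Hermitian form on $P$ whose Gram matrix belongs to $\mathrm{GL}_5(\OOO)$. We put
$$
\Lambda:=P\otimes_{\OOO}\MMM,\qquad h(x\otimes a,\,y\otimes b):=\bar a\,h_0(x,y)\,b .
$$
The form $h$ has the same Gram matrix as $h_0$. Thus it is positive-definite and unimodular over $\MMM$. Multiplication by $\zeta$ on $P$ induces an $\MMM$-linear isometry of $\Lambda$ of order $11$ that fixes no non-zero vector.

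We regard $\Lambda$ as an even lattice of rank $20$ by means of the form $\tr h(v,w)$. Its dual is $\Lambda\pi^{-1}$, and right multiplication by $\pi$ multiplies this form by $2$. Hence $\Lambda$ is $2$-modular, of determinant $2^{10}$.
\begin{lemma}\label{lem:minLambda}
We have $h(v,v)\ge2$ for every non-zero $v\in\Lambda$. Consequently, we have $h(v,v)\ge4$ for every non-zero $v\in\Lambda\pi$.
\end{lemma}
\begin{proof}
Suppose that $h(v,v)=h(w,w)=1$. By the Cauchy--Schwarz inequality, the integer $N(h(v,w))$ is $0$ or $1$, and in the latter case $w\in v\MMM^\times$. Hence the vectors with $h(v,v)=1$ form at most five sets $v\MMM^\times$.

The isometry $\zeta$ of order $11$ permutes these sets, so it preserves each of them. Thus $\zeta v=ve$ with $e\in\MMM^\times$ and $e^{11}=1$. Since $|\MMM^\times|=24$, we get $\zeta v=v$, which is impossible.
\end{proof}

\subsection{Minimal vectors}
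We put
$$
\RRR:=\{\,v\in\Lambda\mid h(v,v)=2\,\}.
$$
By Lemma~\ref{lem:minLambda}, the lattice $\Lambda$ is extremal, and $\RRR$ is its set of minimal vectors. By Theorem~\ref{thm:theta}, its theta series is
$$
\theta^5-120\,\theta\Delta=1+3960\,q^2+\cdots,
$$
and hence $|\RRR|=3960$.
\begin{lemma}\label{lem:angles}
There exist no $v,w\in\RRR$ with $N(h(v,w))=2$.
\end{lemma}
\begin{proof}
We fix $v\in\RRR$, and put $m(w):=N(h(v,w))$ for $w\in\RRR$. Then $m(w)/4$ is the squared length of the orthogonal projection of the unit vector in the direction of $w$ to the $4$-dimensional real space $v(\MMM\otimes\R)$.

On the unit sphere of $\R^{20}$, the function $t_1^2+\dots+t_4^2$ has mean value $1/5$, and its square has mean value $(4\cdot6)/(20\cdot22)=3/55$. Theorem~\ref{thm:design} gives
$$
\sum_{w\in\RRR}m(w)\bigl(m(w)-1\bigr)=3960\left(\frac{48}{55}-\frac45\right)=288 .
$$
Each $m(w)$ is an integer, so every term is non-negative. The $24$ vectors $w\in v\MMM^\times$ have $m(w)=4$, and they already contribute $24\cdot12=288$. Hence $m(w)\in\{0,1\}$ for all other $w$.
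\end{proof}
\begin{lemma}\label{lem:classes}
If $v,v'\in\RRR$ are congruent modulo $\Lambda\pi$, then $v'\in vQ_8$.
\end{lemma}
\begin{proof}
Suppose that $v'\notin vQ_8$. For each $e\in Q_8$, the vector $v'-ve$ is a non-zero element of $\Lambda\pi$. By Lemma~\ref{lem:minLambda}, we have
$$
4\le h(v'-ve,\,v'-ve)=4-\tr\bigl(\bar e\,h(v,v')\bigr).
$$
Since this holds for $e=\pm1,\pm i,\pm j,\pm k$, we obtain $h(v,v')=0$. We write $v-v'=w\pi$ with $w\in\Lambda$. Then $h(w,w)=2$ and $h(v,w)\pi=2$. Thus $N(h(v,w))=2$, contrary to Lemma~\ref{lem:angles}.
\end{proof}

\subsection{Reduction modulo $2$}
Since $2$ is a primitive root modulo $11$, the ring $E:=P/2P$ is a field with $2^{10}$ elements. It contains $\F_4$. The complex conjugation induces $\bar x=x^{32}$ on $E$, and we denote its fixed field by $F\cong\F_{32}$. Note that the restriction of $\Tr_{E/\F_4}$ to $F$ is $\Tr_{F/\F_2}$.

We use the letters $\zeta$ and $\delta$ also for their images in $E$. Then $\zeta$ has order $11$ and $\delta\in F^\times$. The norm map $x\mapsto x\bar x$ sends $E^\times$ onto $F^\times$, and its kernel is the group
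$$
G:=\langle\zeta\rangle\times\F_4^\times
$$
of order $33$. The form $h_0$ reduces to
$$
(x,x'):=\Tr_{E/\F_4}(\delta\bar x x').
$$

Every element of $\Lambda/2\Lambda=E\otimes_{\F_4}(\MMM/2\MMM)$ has a unique expression
$$
[x,y]:=x\otimes1+y\otimes u\qquad(x,y\in E).
$$
We write $v\equiv[x,y]$ if $[x,y]$ is the class of $v\in\Lambda$. In this case, $v\in\Lambda\pi$ if and only if $x=0$. From~\eqref{eq:Mmod2}, we obtain
\begin{gather}
\zeta[x,y]=[\zeta x,\zeta y],\qquad [x,y](a+bu)=[ax,\ \bar a y+bx]\quad(a,b\in\F_4),\label{eq:action}\\
h([x,y],[x',y'])=(x,x')+\bigl((x,y')+(x',y)\bigr)u\quad\text{in }\MMM/2\MMM.\label{eq:form}
\end{gather}

Let $I$ be the set of all $x\in E$ such that $v\equiv[x,y]$ for some $v\in\RRR$ and some $y\in E$. By Lemma~\ref{lem:minLambda}, we have $0\notin I$.
\begin{proposition}\label{prop:s}
The set $I$ is stable under multiplication by $G$, and $(x,x)=0$ for all $x\in I$. There exists a map $s$ from $I$ to the $\F_4$-vector space $E/\F_4$ with the following properties:
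\begin{enumerate}
\item If $v\in\RRR$ and $v\equiv[x,y]$, then $s(x)=y/x\bmod\F_4$.
\item We have $s(\zeta x)=s(x)$ and $s(ax)=a\,s(x)$ for $x\in I$ and $a\in\F_4^\times$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $v\in\RRR$ satisfy $v\equiv[x,y]$. Since $h(v,v)=2$, formula~\eqref{eq:form} gives $(x,x)=0$.

Suppose that $v'\in\RRR$ satisfies $v'\equiv[x,y']$. By Lemma~\ref{lem:classes}, we have $v'=ve$ with $e\in Q_8$. The class of $e$ in $\MMM/2\MMM$ is $1+bu$ for some $b\in\F_4$, so $y'=y+bx$ by~\eqref{eq:action}. Hence (1) defines a map $s$.

The vector $\zeta v\in\RRR$ shows that $\zeta x\in I$ and $s(\zeta x)=s(x)$. For $a\in\F_4^\times$, we choose $e\in\MMM^\times$ whose class is of the form $a+bu$. Then $ve\in\RRR$ and $ve\equiv[ax,\bar a y+bx]$. Since $\bar a/a=a$, we obtain $ax\in I$ and $s(ax)=a\,s(x)$.
\end{proof}

\section{The lattices $L_\lambda$ of rank $60$}\label{sec:60}
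We fix $\nu\in F\setminus\F_2$, and put
$$
\nu_1:=1,\qquad\nu_2:=\nu,\qquad\nu_3:=1+\nu .
$$
These are non-zero elements of $F$ whose sum is $0$. We choose $\beta_r\in E^\times$ such that $\beta_r\bar\beta_r=\nu_r$ for $r=1,2,3$.
\begin{definition}
For $\lambda\in F$, let $\CCC_\lambda\subset(\Lambda/2\Lambda)^3$ be the additive code consisting of the words
\begin{equation}\label{eq:word}
\bigl([\beta_1x,y_1],\ [\beta_2x,y_2],\ [\beta_3x,y_3]\bigr),
\end{equation}
where $x,y_1,y_2,y_3\in E$ satisfy
\begin{equation}\label{eq:check}
\bar\beta_1y_1+\bar\beta_2y_2+\bar\beta_3y_3=\lambda x .
\end{equation}
Let $L_\lambda$ be the inverse image of $\CCC_\lambda$ in $\Lambda^3$. For $v=(v_1,v_2,v_3)$ and $w=(w_1,w_2,w_3)$ in $(\Lambda\otimes\Q)^3$, we put
$$
H(v,w):=\sum_{r=1}^3h(v_r,w_r),\qquad\intf{v,w}:=\frac12\tr H(v,w),
$$
and we equip $L_\lambda$ with the form $\intf{\ ,\ }$. Thus $v^2=H(v,v)$.
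\end{definition}
\begin{proposition}\label{prop:modular}
For every $\lambda\in F$, the group $L_\lambda$ is an even $2$-modular lattice of rank $60$, and $\OG(L_\lambda)$ contains $\Z/11\Z\times Q_8$.
\end{proposition}
\begin{proof}
The code $\CCC_\lambda$ is stable under the diagonal action of $\zeta$. For $b\in\F_4$, right multiplication by $bu$ sends the word~\eqref{eq:word} to the word with components $[0,b\beta_rx]$. This word belongs to $\CCC_\lambda$, because $\nu_1+\nu_2+\nu_3=0$. Hence $L_\lambda$ is stable under right multiplication by the ring $\Z+\pi\MMM$, which contains $\pi$ and $Q_8$. The groups $\langle\zeta\rangle$ and $Q_8$ act faithfully by isometries, commute, and have coprime orders. This gives the last assertion.

Let $v,w\in L_\lambda$ reduce to the words~\eqref{eq:word} with parameters $(x,y_r)$ and $(x',y'_r)$, respectively. We have
$$
\sum_r(\beta_rx,\beta_rx')=\Tr_{E/\F_4}\bigl(\delta(\nu_1+\nu_2+\nu_3)\bar x x'\bigr)=0,
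$$
and, by~\eqref{eq:check},
$$
\sum_r\bigl((\beta_rx,y'_r)+(\beta_rx',y_r)\bigr)=\Tr_{E/\F_4}\bigl(\delta\lambda(\bar x x'+x\bar x')\bigr).
$$
The argument of the last trace lies in $F$, so the trace lies in $\F_2$. It follows from~\eqref{eq:form} that
\begin{equation}\label{eq:H}
H(v,w)\in\Z\pi+2\MMM .
\end{equation}
In particular, $H(v,w)\in\pi\MMM$. Hence $\intf{v,w}\in\Z$ and $v^2\in\Z\cap\pi\MMM=2\Z$. Thus $L_\lambda$ is an even lattice. Its rank is $60$, since it contains $(2\Lambda)^3$.

By~\eqref{eq:H}, we also have
$$
\intf{v,w\pi^{-1}}=\frac12\tr\bigl(H(v,w)\pi^{-1}\bigr)\in\frac12\tr(\Z+2\MMM\pi^{-1})\subset\Z .
$$
Therefore $L_\lambda\subset L_\lambda\pi^{-1}\subset L_\lambda^\vee$. Right multiplication by $\pi$ multiplies the form by $2$, so the first inclusion has index $2^{30}$.

On the other hand, we have $|\CCC_\lambda|=|E|^3=2^{30}$, so $L_\lambda$ has index $2^{30}$ in $\Lambda^3$. Taking the factor $1/2$ in the form into account, we get
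$$
\det L_\lambda=2^{-60}\cdot(2^{10})^3\cdot(2^{30})^2=2^{30}.
$$
Hence $L_\lambda^\vee=L_\lambda\pi^{-1}$, and $L_\lambda$ is $2$-modular.
\end{proof}

\section{Short vectors of $L_\lambda$}\label{sec:short}
In this section, we show that $\min(L_\lambda)=8$ for a suitable $\lambda$.
\begin{lemma}\label{lem:short}
If $v=(v_1,v_2,v_3)\in L_\lambda$ is non-zero and $v^2<8$, then $v_1,v_2,v_3\in\RRR$.
\end{lemma}
\begin{proof}
Let~\eqref{eq:word} be the class of $v$. Suppose first that $x=0$, so that each $v_r$ lies in $\Lambda\pi$. If two of the $v_r$ are non-zero, then $v^2\ge4+4$ by Lemma~\ref{lem:minLambda}. If exactly one $v_r$ is non-zero, then~\eqref{eq:check} gives $y_r=0$. In this case $v_r\in2\Lambda$, and again $v^2\ge8$.

Hence $x\ne0$. Then all the $v_r$ are non-zero, and $h(v_r,v_r)\ge2$ for each $r$. Since $v^2$ is even and less than $8$, all three inequalities are equalities.
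\end{proof}
We put
$$
X:=\{\,x\in E^\times\mid\beta_1x,\ \beta_2x,\ \beta_3x\in I\,\}.
$$
This set does not depend on $\lambda$. By Proposition~\ref{prop:s}, it is stable under $G$.
\begin{lemma}\label{lem:seven}
The set $X$ consists of at most seven orbits of $G$.
\end{lemma}
\begin{proof}
Let $x\in X$, and put $z:=x\bar x\in F^\times$. By Proposition~\ref{prop:s}, we have $(\beta_1x,\beta_1x)=(\beta_2x,\beta_2x)=0$, that is,
$$
\Tr_{F/\F_2}(\delta z)=\Tr_{F/\F_2}(\delta\nu z)=0 .
$$
Since $\nu\notin\F_2$, these two linear equations are independent over $\F_2$. They have $2^3-1=7$ non-zero solutions $z\in F$. Each fiber of the norm map $E^\times\to F^\times$ is a single orbit of $G$.
\end{proof}
\begin{proposition}\label{prop:four}
There are at least four elements $\lambda\in F$ such that $\min(L_\lambda)=8$.
\end{proposition}
\begin{proof}
Let $\omega$ be a generator of $\F_4^\times$. We put
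$$
W_0:=\F_2+\F_2\nu\subset F,\qquad W:=\F_4+\F_4\nu\subset E,\qquad T:=F/W_0 .
$$
Then $|W_0|=4$ and $|T|=8$. Since $E=F\oplus F\omega$ and $W=W_0\oplus W_0\omega$, we can regard $T$ as a subgroup of the $\F_4$-vector space $E/W$, and
\begin{equation}\label{eq:split}
E/W=T\oplus T\omega .
\end{equation}
For each $r$ we have $\nu_r\F_4\subset W$, so multiplication by $\nu_r$ induces an $\F_4$-linear map $E/\F_4\to E/W$. Hence we can define
$$
\sigma\colon X\to E/W,\qquad\sigma(x):=\sum_{r=1}^3\nu_r\,s(\beta_rx).
$$
This map does not depend on $\lambda$ either.

Suppose that $L_\lambda$ contains a non-zero vector $v$ with $v^2<8$, and let~\eqref{eq:word} be its class. By Lemma~\ref{lem:short}, we have $v_1,v_2,v_3\in\RRR$, and so $x\in X$. Dividing~\eqref{eq:check} by $x$, we obtain
$$
\lambda=\sum_{r=1}^3\nu_r\,\frac{y_r}{\beta_rx}.
$$
By Proposition~\ref{prop:s}\,(1), the class of the right-hand side modulo $W$ is $\sigma(x)$. We have thus shown that
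\begin{equation}\label{eq:bad}
\min(L_\lambda)<8\quad\Longrightarrow\quad(\lambda\bmod W_0)\in T\cap\sigma(X).
\end{equation}

By Proposition~\ref{prop:s}\,(2), the image under $\sigma$ of an orbit of $G$ is of the form $\{c,c\omega,c\omega^2\}$ with $c\in E/W$. Such a set has at most one element in $T$. This is clear if $c=0$. If $c\neq0$ and the set meets $T$, we may assume that $c\in T$. Then~\eqref{eq:split} shows that neither $c\omega$ nor $c\omega^2=c+c\omega$ lies in $T$.

Lemma~\ref{lem:seven} now gives
$$
|T\cap\sigma(X)|\le7<8=|T|.
$$
We choose a class in $T$ outside $\sigma(X)$. By~\eqref{eq:bad}, each of the four elements $\lambda$ of this class satisfies $\min(L_\lambda)\ge8$. Equality follows from Proposition~\ref{prop:modular} and~\eqref{eq:bound}.
\end{proof}
Propositions~\ref{prop:modular} and~\ref{prop:four} together prove Theorem~\ref{thm:main}.

By Theorem~\ref{thm:theta}, the theta series of an extremal even $2$-modular lattice of rank $60$ is determined by its first four coefficients $1,0,0,0$. It is equal to
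$$
\theta^{15}-360\,\theta^{11}\Delta+31320\,\theta^7\Delta^2-429120\,\theta^3\Delta^3=1+867240\,q^4+\cdots .
$$
Together with~\eqref{eq:bound}, this proves Corollary~\ref{cor:kissing}.
\begin{remark}
The proof does not specify which of the $32$ lattices $L_\lambda$ are extremal, and we have not determined how many isometry classes they represent.
\end{remark}

\end{document}
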